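\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand\Cc{{\mathcal C}}
\newcommand\Fc{{\mathcal F}}
\newcommand\Gc{{\mathcal G}}
\newcommand\Lc{{\mathcal L}}
\newcommand\Cpx{{\mathbf C}}
\newcommand\Reals{{\mathbf R}}
\newcommand\Tcirc{{\mathbf T}}
\newcommand\Eb{{\mathbf E}}
\newcommand\tr{{\mathrm{tr}}}
\newcommand\rank{\operatorname{rank}}
\newcommand\diag{\operatorname{diag}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\RE{\operatorname{Re}}

\begin{document}

\title{Moments of four unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all matrices of mixed, second--order moments of four unitaries with respect to a trace.
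Every such matrix is attained by commuting unitaries, and one explicit inequality singles these matrices out among the correlation matrices.
This answers the case $n=4$ of a question of Dykema and Juschenko.
For any number of unitaries, we find the optimal constant in their theorem on the interior of the set of matricial moments.
\end{abstract}

\maketitle

\section{Introduction}

Connes' embedding problem asks whether every tuple in a II$_1$--factor can be approximated in $*$--moments by matrices.
Kirchberg~\cite[Proposition~4.6]{Ki93} showed that it suffices to test the moments $\tau(U_i^*U_j)$ of unitaries.
The problem has a negative answer~\cite{JNVWY}.
One would therefore like to know how many unitaries are needed to see this, and which moments occur when there are fewer.
The relevant sets were introduced by Dykema and Juschenko~\cite{DJ}.

\begin{defi}
Let $\Theta_n$ be the set of $n\times n$ {\em correlation matrices}, that is, positive semidefinite complex matrices with diagonal entries $1$.
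The {\em moment matrix} of unitaries $U_1,\ldots,U_n$ in a C$^*$--algebra with faithful tracial state $\tau$ is
\[
X=\big(\tau(U_i^*U_j)\big)_{1\le i,j\le n}.
\]
We write $\Gc_n$ for the set of all moment matrices and $\Cc_n$ for the set of moment matrices of commuting unitaries.
We write $\Fc_n$ for the closure of the set of moment matrices of unitaries in the algebras $M_k(\Cpx)$, with their normalized traces $\tr_k$.
\end{defi}

Thus $\Cc_n\subseteq\Fc_n\subseteq\Gc_n\subseteq\Theta_n$.
We will use the following results of~\cite{DJ}.

\begin{prop}[\cite{DJ}]\label{prop:DJ}
\begin{enumerate}[(i)]
\item The four sets are compact, convex and invariant under conjugation by permutation matrices and by diagonal unitaries.
The set $\Cc_n$ is the convex hull of the rank one elements of $\Theta_n$.
\item Extreme points of $\Theta_n$ have rank at most $\sqrt n$.
\item $\Cc_3=\Theta_3$, while $\Gc_4\ne\Theta_4$.
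\item Real correlation matrices lie in $\Fc_n$ for all $n$, and in $\Cc_n$ for $n\le5$.
On the other hand, $\Cc_6\ne\Fc_6$.
\end{enumerate}
\end{prop}

So the chain of inclusions is completely understood in~\cite{DJ} for $n\le3$, and Remark~2.12 there asks whether $\Cc_n=\Fc_n$ for $n=4$ or $5$.
Later work on these sets has mostly concerned larger $n$.
Haagerup and Musat~\cite{HM11} identified $\Gc_n$ with the factorizable Schur multipliers.
Musat and R\o rdam~\cite{MR} proved that the moment matrices coming from finite dimensional algebras do not form a closed set for $n\ge11$, and Mori~\cite{Mo} lowered this to $n\ge8$.
For projections in place of unitaries, Gao, Yu and Zhi~\cite{GYZ} recently proved that second--order moments can always be approximated by matrices when there are four projections, but not always when there are eight.
The set $\Cc_4$ has also been studied in optimization.
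Jarre, Lieder, Liu and Lu~\cite{JLLL} compared it numerically with a second--order semidefinite relaxation, and Sinjorgo, Sotirov and Anjos~\cite{SSA} conjectured that the relaxation is exact.

Our main result settles the case $n=4$.
If no off--diagonal entry of $X\in\Theta_4$ has modulus $1$, then for distinct $i,j,k$ we form the partial correlation
\[
\rho_{ij\cdot k}=\frac{X_{ij}-X_{ik}X_{kj}}{\sqrt{(1-|X_{ik}|^2)(1-|X_{jk}|^2)}}.
\]
By positivity of the principal submatrix of $X$ on $\{i,j,k\}$, we have $|\rho_{ij\cdot k}|\le1$, with equality exactly when that submatrix is singular.
Put
\begin{equation}\label{eq:abcd}
a=\rho_{34\cdot1},\qquad b=\rho_{12\cdot4},\qquad c=\rho_{34\cdot2},\qquad d=\rho_{12\cdot3}.
\end{equation}

\begin{thm}\label{thm:main}
We have
\[
\Cc_4=\Fc_4=\Gc_4.
\]
A matrix $X\in\Theta_4$ belongs to this set if and only if either it has an off--diagonal entry of modulus $1$, or
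\begin{equation}\label{eq:main}
|a\bar b-c\bar d|\le\sqrt{(1-|a|^2)(1-|b|^2)}+\sqrt{(1-|c|^2)(1-|d|^2)}.
\end{equation}
\end{thm}

In Section~\ref{sec:four}, we prove Theorem~\ref{thm:main}.
The proof also gives the exactness conjectured in~\cite{SSA}, and we use the theorem to compute a boundary point of $\Fc_4$ that was asked for in~\cite{DJ}.
In Section~\ref{sec:complex}, we show that $tX+(1-t)I\in\Fc_n$ for all $n$ and all $X\in\Theta_n$ when $t=1/2$, and that no larger $t$ will do.
The constant in~\cite{DJ} was $6/(n^2-n)$.
In Section~\ref{sec:more}, we treat matrices of rank three and deduce from~\cite{GYZ} that $\Fc_n\ne\Gc_n$ for $n\ge16$.
We have not been able to decide whether $\Cc_5=\Fc_5$.

\section{Four unitaries}
\label{sec:four}

We will enclose $\Gc_4$ in a convex set $\Lc$ and then show that the extreme points of $\Lc$ lie in $\Cc_4$.
Inner products are written $\xi^*\eta$, and the Gram matrix of vectors $\xi_i$ is $(\xi_i^*\xi_j)_{i,j}$.
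We repeatedly use the fact that two tuples in $\Cpx^r$ with the same Gram matrix differ by a unitary of $\Cpx^r$.

\begin{lemma}\label{lem:unimodular}
If $X\in\Theta_4$ and $|X_{ij}|=1$ for some $i\ne j$, then $X\in\Cc_4$.
\end{lemma}
\begin{proof}
Write $X$ as the Gram matrix of unit vectors $\xi_1,\ldots,\xi_4$.
Then $\xi_j=X_{ij}\xi_i$.
Since $\Theta_3=\Cc_3$, the submatrix that omits the index $j$ is the moment matrix of three commuting unitaries.
Adjoin $U_j=X_{ij}U_i$.
\end{proof}

\begin{defi}
Let $\Lc$ be the set of $X\in\Theta_4$ for which there are $p,q\in\Cpx$ such that
\[
M(X,p,q)=\begin{pmatrix}
1&X_{13}&X_{14}&X_{23}&X_{24}\\
X_{31}&1&X_{34}&X_{21}&p\\
X_{41}&X_{43}&1&q&X_{21}\\
X_{32}&X_{12}&\bar q&1&X_{34}\\
X_{42}&\bar p&X_{12}&X_{43}&1
\end{pmatrix}
\]
is positive semidefinite.
\end{defi}

\begin{lemma}\label{lem:GL}
The set $\Lc$ is compact and convex, and $\Gc_4\subseteq\Lc$.
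\end{lemma}
\begin{proof}
The matrix $M$ is an affine function of $(X,p,q)$, and its positivity forces $|p|,|q|\le1$.
This gives the first assertion.
If $X$ is the moment matrix of $U_1,\ldots,U_4$, then the moment matrix of
\begin{equation}\label{eq:words}
I,\quad U_1^*U_3,\quad U_1^*U_4,\quad U_2^*U_3,\quad U_2^*U_4
\end{equation}
has the form $M(X,p,q)$.
The trace property enters through the identity
\[
\tau\big((U_1^*U_j)^*U_2^*U_j\big)=\tau(U_1U_2^*)=X_{21},\qquad(j=3,4).\qedhere
\]
\end{proof}

The next lemma is a matrix completion along a cycle of length four.
For real $a,b,c,d$, the resulting inequality is the one found by Landau~\cite{La88} for quantum correlations.

\begin{lemma}\label{lem:cycle}
Suppose no off--diagonal entry of $X\in\Theta_4$ has modulus $1$.
Then $X\in\Lc$ if and only if~\eqref{eq:main} holds.
If equality holds in~\eqref{eq:main}, then $p$ and $q$ can be chosen so that $M(X,p,q)$ is positive semidefinite of rank at most $3$.
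\end{lemma}
\begin{proof}
Take the Schur complement of the upper left entry of $M$, and conjugate it by the positive diagonal matrix that makes its diagonal entries $1$.
The result is
\[
N=\begin{pmatrix}
1&a&\bar d&x\\
\bar a&1&y&\bar b\\
d&\bar y&1&c\\
\bar x&b&\bar c&1
\end{pmatrix},
\]
where $(x,y)$ ranges over $\Cpx^2$ as $(p,q)$ does.
We have $M\ge0$ if and only if $N\ge0$, and $\rank M=1+\rank N$.
The principal submatrices of $N$ on $\{1,2,4\}$ and on $\{1,3,4\}$ are positive semidefinite if and only if, respectively,
\begin{equation}\label{eq:discs}
\begin{aligned}
|x-a\bar b|&\le\sqrt{(1-|a|^2)(1-|b|^2)},\\
|x-c\bar d|&\le\sqrt{(1-|c|^2)(1-|d|^2)}.
\end{aligned}
\end{equation}
In each case, equality means that the submatrix is singular.
These two discs meet precisely when~\eqref{eq:main} holds, so~\eqref{eq:main} is necessary.

Conversely, let $x$ satisfy~\eqref{eq:discs}.
The two submatrices are Gram matrices of triples $(v_1,v_2,v_4)$ and $(v_1',v_3,v_4')$ in $\Cpx^3$.
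After applying a unitary to the second triple, we have $v_1'=v_1$ and $v_4'=v_4$.
With $y=v_2^*v_3$, the matrix $N$ is the Gram matrix of $v_1,\ldots,v_4$, so $X\in\Lc$.
If equality holds in~\eqref{eq:main}, then equality holds in both lines of~\eqref{eq:discs}.
The same construction can then be carried out in $\Cpx^2$, giving $\rank N\le2$.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{prop:flat}
Let $X\in\Theta_4$, and suppose $M(X,p,q)$ is positive semidefinite of rank at most $3$ for some $p,q$.
Then $X\in\Cc_4$.
\end{prop}
\begin{proof}
Regard $\Cpx^3$ as the span of the first three basis vectors of $\Cpx^4$, and write $M(X,p,q)$ as the Gram matrix of vectors
\[
\xi_2,\ \eta_3,\ \eta_4,\ \xi_3,\ \xi_4\in\Cpx^3,
\]
in this order.
The Gram matrix of $(\xi_2,\xi_3,\xi_4)$ is the submatrix of $X$ on $\{2,3,4\}$.
Since $X\ge0$, there is $\xi_1\in\Cpx^4$ such that $X$ is the Gram matrix of $\xi_1,\ldots,\xi_4$.
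The triples $(\xi_1,\xi_3,\xi_4)$ and $(\xi_2,\eta_3,\eta_4)$ have the same Gram matrix, so some unitary $W_0$ of $\Cpx^4$ carries the first to the second.
For $\theta\in\Reals$, let
\[
W_\theta=\diag(1,1,1,e^{i\theta})\,W_0.
\]
For every $\theta$ we still have
\[
W_\theta\xi_1=\xi_2,\qquad W_\theta\xi_3=\eta_3,\qquad W_\theta\xi_4=\eta_4.
\]
Let $\mu_j^\theta$ be the spectral measure of $W_\theta$ at $\xi_j$.
This is a probability measure on the spectrum of $W_\theta$, a set of at most four points.
From the entries of $X$ and $M$, we read off
\begin{equation}\label{eq:mean}
\int z\,d\mu_j^\theta(z)=\xi_j^*W_\theta\xi_j=X_{12},\qquad(j=1,3,4).
\end{equation}
We will find $\theta$ for which these three measures coincide.

First we show that $\mu_3^\theta=\mu_4^\theta$ for every $\theta$.
The four vectors $\xi_3,\xi_4,\eta_3,\eta_4$ lie in $\Cpx^3$, so they are linearly dependent.
Hence
\[
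f(W_\theta)\xi_3=g(W_\theta)\xi_4
\]
for some polynomials $f$ and $g$ of degree at most one, not both zero.
Write $m_j(z)=\mu_j^\theta(\{z\})$, and put $h=|g|^2-|f|^2$ on $\Tcirc$.
Applying the spectral projections of $W_\theta$ gives $|f|^2m_3=|g|^2m_4$, and therefore
\begin{equation}\label{eq:h}
\big(|f|^2+|g|^2\big)(m_3-m_4)=h\,(m_3+m_4).
\end{equation}
Multiplying by $h$ shows that $h\,(m_3-m_4)\ge0$ at every point where $|f|^2+|g|^2>0$.
At a common zero of $f$ and $g$, we have $h=0$.
Now $h$ is a linear combination of $1$, $z$ and $\bar z$, so~\eqref{eq:mean} yields
\[
\sum_z h(z)\big(m_3(z)-m_4(z)\big)=0.
\]
Thus, at every point, either $h=0$ or $m_3=m_4$.
By~\eqref{eq:h}, it follows that $m_3=m_4$ except possibly at a common zero of $f$ and $g$.
There is at most one such zero, and the two measures have the same total mass.
So $\mu_3^\theta=\mu_4^\theta$.

Next we choose $\theta$.
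By~\eqref{eq:mean}, the real measure $\nu_\theta=\mu_1^\theta-\mu_3^\theta$ annihilates $1$, $z$ and $z^{-1}$.
Its second moment
\[
\sigma(\theta)=\int z^2\,d\nu_\theta=\xi_1^*W_\theta^2\xi_1-\xi_3^*W_\theta^2\xi_3
\]
is a continuous, $2\pi$--periodic function of $\theta$.
Write $\det W_0=e^{i\phi}$.
The characteristic polynomial $\chi_\theta$ of $W_\theta$ is monic of degree four, has constant term $e^{i(\theta+\phi)}$, and vanishes on the support of $\nu_\theta$.
Consequently,
\[
0=\int z^{-2}\chi_\theta(z)\,d\nu_\theta(z)=\sigma(\theta)+e^{i(\theta+\phi)}\overline{\sigma(\theta)}.
\]
This says that $e^{-i(\theta+\phi)/2}\sigma(\theta)$ is purely imaginary.
That function is continuous and changes sign when $\theta$ increases by $2\pi$, so it vanishes at some $\theta$.
For this $\theta$, the measure $\nu_\theta$ annihilates $z^k$ for $|k|\le2$.
Since it has at most four atoms, it is zero.

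Fix this $\theta$, and let $E_z$ be the spectral projections of $W_\theta$.
We have shown that $\lambda_z=\|E_z\xi_j\|^2$ is the same for $j=1,3,4$.
It is also the same for $j=2$, because $E_z\xi_2=zE_z\xi_1$.
Hence
\[
X=\sum_{\lambda_z>0}\lambda_zY^{(z)},\qquad\text{where}\quad Y^{(z)}=\lambda_z^{-1}\big(\xi_i^*E_z\xi_j\big)_{1\le i,j\le4},
\]
is a convex combination of correlation matrices with $Y^{(z)}_{12}=z$.
By Lemma~\ref{lem:unimodular}, each $Y^{(z)}$ lies in $\Cc_4$, and so does $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:unimodular}, \ref{lem:GL} and~\ref{lem:cycle}, it is enough to show that every extreme point $X$ of $\Lc$ lies in $\Cc_4$.
By Lemma~\ref{lem:unimodular}, we may assume that no off--diagonal entry of $X$ has modulus $1$.

Suppose the inequality~\eqref{eq:main} is strict at $X$.
By continuity and Lemma~\ref{lem:cycle}, the set $\Lc$ then contains a neighborhood of $X$ in $\Theta_4$.
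So $X$ is an extreme point of $\Theta_4$, and $\rank X\le2$.
But then all $3\times3$ principal submatrices of $X$ are singular, so $|a|=|c|=1$.
The right--hand side of~\eqref{eq:main} is thus zero, which contradicts strictness.

Therefore equality holds in~\eqref{eq:main}.
Lemma~\ref{lem:cycle} and Proposition~\ref{prop:flat} now give $X\in\Cc_4$.
\end{proof}

The Schur multiplier of a correlation matrix $X$ is factorizable if and only if $X\in\Gc_n$, by~\cite{HM11}.
For $X$ of rank one, it is conjugation by a diagonal unitary.
This gives the following.

\begin{cor}
Every factorizable Schur multiplier on $M_4(\Cpx)$ is a convex combination of conjugations by diagonal unitaries.
\end{cor}

\begin{remark}
The second semidefinite lifting of $\Cc_4$ requires positivity of a formal moment matrix indexed by the monomials $1$ and $\bar z_iz_j$ on $\Tcirc^4$.
That matrix contains both $X$ and, by~\eqref{eq:words}, a matrix $M(X,p,q)$ as principal submatrices.
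So the equality $\Lc=\Cc_4$ shows that the lifting is exact.
\end{remark}

\begin{remark}
The equality $\Cc_4=\Gc_4$, without the criterion~\eqref{eq:main}, has a shorter proof.
We may assume that $U_1=I$ and that the unitaries lie in a von Neumann algebra with a faithful normal trace.
Let $E$ be the trace--preserving conditional expectation onto $W^*(U_2)=L^\infty(\Tcirc,\mu)$.
For almost every $z$, the matrix $Y(z)=\big(E(U_i^*U_j)(z)\big)_{i,j}$ is a correlation matrix with $Y(z)_{12}=z$.
By Lemma~\ref{lem:unimodular}, $X=\int Y\,d\mu$ lies in $\Cc_4$.
\end{remark}

Following~\cite{DJ}, for $X\in\Theta_n$ we let
\[
a_X=\sup\{t\in[0,1]\mid tX+(1-t)I\in\Fc_n\}.
\]

\begin{example}
The matrix used in~\cite{DJ} to show $\Gc_4\ne\Theta_4$ has entries
\[
X_{12}=0,\quad X_{13}=X_{23}=X_{24}=\tfrac1{\sqrt2},\quad X_{14}=\tfrac i{\sqrt2},\quad X_{34}=\tfrac{1+i}2.
\]
Example~4.3 of that paper proves $a_X\ge\sqrt2/(1+\sqrt2)\approx0.586$ and asks for the exact value.
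For the matrix $tX+(1-t)I$, the numbers~\eqref{eq:abcd} are
\[
a=\frac{t(1+i-it)}{2-t^2},\quad b=\frac{-it^2}{2-t^2},\quad
c=\frac{t(1+i-t)}{2-t^2},\quad d=\frac{-t^2}{2-t^2}.
\]
We get $a\bar b-c\bar d=2it^3/(2-t^2)^2$, and~\eqref{eq:main} becomes
\[
t^6\le8(1-t^2)(2-3t^2+t^3).
\]
On $[0,1]$, the left side increases and the right side decreases.
Hence $a_X\approx0.8939$ is the unique root in $(0,1)$ of
\[
t^6+8t^5-24t^4-8t^3+40t^2-16.
\]
\end{example}

\section{Complex matrices}
\label{sec:complex}

By Proposition~\ref{prop:DJ}, $a_X=1$ when $X$ is real.
For complex $X$ and $n\ge3$, Proposition~4.1 of~\cite{DJ} gives $a_X\ge6/(n^2-n)$.
In this section, we find the best bound that is independent of $n$.

\begin{thm}\label{thm:half}
Let $k\ge0$ be an integer.
If $X\in\Theta_n$, and if either $\rank X\le2k+1$ or $n<(2k+2)^2$, then
\[
a_X\ge\frac{k+1}{2k+1}.
\]
On the other hand, if $r\ge1$ and $\frac{r+1}{2r}<t\le1$, then there are $n$ and $X\in\Theta_n$ of rank at most $r$ such that $tX+(1-t)I\notin\Gc_n$.
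\end{thm}

Both halves of the proof adapt tools from the noncommutative Grothendieck and Khintchine inequalities.
The exterior multiplication operators are those used by Haagerup and Itoh~\cite{HI95}, and the fourth moment computation is of the kind used in~\cite{HM07}.
See also~\cite{BRS} for a related appearance of the constant $1/2$.

\begin{proof}
Let $H=\Cpx^{2k+1}$ and $s=\frac{k+1}{2k+1}$.
The spaces $\Lambda^kH$ and $\Lambda^{k+1}H$ have the same dimension $m=\binom{2k+1}k$, and we identify them by a fixed unitary.
For $f\in H$, let $T_f\in M_m(\Cpx)$ be the map $\omega\mapsto f\wedge\omega$.
When $\|f\|=1$, this is a partial isometry of rank $\binom{2k}k=sm$.
By polarization,
\[
\tr_m(T_f^*T_g)=s\,f^*g,\qquad(f,g\in H).
\]

Suppose $\rank X\le2k+1$, so that $X$ is the Gram matrix of unit vectors $f_1,\ldots,f_n\in H$.
Choose partial isometries $R_j$ such that $T_{f_j}\pm R_j$ are unitary.
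Averaging the moment matrices of $(T_{f_j}+\epsilon_jR_j)_{j=1}^n$ over all choices of signs $\epsilon_j$ gives $sX+(1-s)I$.
This matrix therefore lies in $\Fc_n$.
If $n<(2k+2)^2$, then every extreme point of $\Theta_n$ has rank at most $2k+1$, and the same conclusion follows for all $X\in\Theta_n$ by convexity.

For the second assertion, let $0<t\le1$, and assume that $tX+(1-t)I\in\Gc_n$ for all $n$ and all $X\in\Theta_n$ of rank at most $r$.
Let $f_1,f_2,\ldots$ be a dense sequence in the unit sphere of $\Cpx^r$ that begins with the standard basis.
Apply the assumption to the Gram matrix of the list in which each of $f_1,\ldots,f_N$ occurs $N$ times.
Averaging the $N$ unitaries attached to each $f_i$, we obtain contractions $T_i^{(N)}$ with
\[
\tau\big(T_i^{(N)*}T_j^{(N)}\big)=t\,f_i^*f_j+\frac{1-t}N\,\delta_{ij}.
\]
In a tracial ultraproduct over $N$, these give contractions $T_i$ with $\tau(T_i^*T_j)=t\,f_i^*f_j$ for all $i$ and $j$.

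For $x\in\Cpx^r$, put $T(x)=\sum_{j=1}^rx_jT_j$.
Then $\|T_i-T(f_i)\|_2=0$, so $T(f_i)=T_i$.
By density, $\|T(x)\|\le\|x\|$ for all $x$.
Hence
\[
\tau\big((T(x)^*T(x))^2\big)\le\|x\|^2\,\tau\big(T(x)^*T(x)\big)=t\|x\|^4.
\]
Now let $x$ be a standard complex Gaussian vector, so that
\[
\Eb(\bar x_ix_j\bar x_kx_l)=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk}.
\]
Let $C=\sum_{j=1}^rT_j^*T_j$ and $R=\sum_{j=1}^rT_jT_j^*$, both of which have trace $tr$.
Taking expectations in the previous inequality gives
\[
2(tr)^2\le\tau(C^2)+\tau(R^2)\le t\,r(r+1).
\]
Thus $t\le(r+1)/(2r)$.
\end{proof}

\begin{cor}
The infimum of $a_X$ over correlation matrices of all sizes having rank at most $2k+1$ is $(k+1)/(2k+1)$.
The infimum over all correlation matrices is $1/2$.
\end{cor}

\section{More than four unitaries}
\label{sec:more}

Proposition~2.10 of~\cite{DJ} shows that elements of $\Gc_n$ of rank at most two lie in $\Cc_n$.
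In rank three, we have a converse to the inclusion of the real correlation matrices in $\Fc_n$.

\begin{prop}\label{prop:rank3}
Let $X\in\Gc_n$ have rank at most $3$.
Then $X$ is in the closed convex hull of the matrices $D^*YD$, where $Y\in\Theta_n$ is real and $D$ is a diagonal unitary.
In particular, $X\in\Fc_n$, and $X\in\Cc_n$ if $n\le5$.
\end{prop}
\begin{proof}
Every $2\times2$ unitary is a scalar multiple of an element of $SU(2)$, and elements of $SU(2)$ have real trace.
So every moment matrix of $1\times1$ or $2\times2$ unitaries has the form $D^*YD$.
The last sentence of the proposition follows from the first by Proposition~\ref{prop:DJ}.

We may assume $n\ge4$.
Let $X$ be the moment matrix of $U_1,\ldots,U_n$.
Since $\tau$ is faithful, these span a space of dimension at most $3$.
After reordering them and multiplying on the left by $U_1^*$, we have
\[
U_1=I,\quad U_2=u,\quad U_3=v,\quad U_j=\alpha_jI+\beta_ju+\gamma_jv\quad(j\ge4).
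\]
Let $A=C^*(u,v)$.
If all irreducible representations of $A$ have dimension at most $2$, then $\tau$ is a limit of convex combinations of their normalized traces, and we are done.
Recall that two projections can act irreducibly only in dimension $1$ or $2$.

Suppose first that $\alpha_j\beta_j\gamma_j\ne0$ for some $j$.
Let
\[
T=\alpha_jI+\beta_ju=(U_jv^*-\gamma_jI)v.
\]
The first expression shows that $T$ is normal and that $T^*T$ commutes with $u$.
The second shows that $vT^*Tv^*=TT^*$.
So $T^*T$ is central in $A$, and hence so is $\RE(\bar\alpha_j\beta_ju)$.
In an irreducible representation, $u$ therefore has at most two points in its spectrum.
By symmetry, so does $v$.
The image of $A$ is thus generated by two projections, as required.

Otherwise, each $U_j$ is a combination of at most two of $U_1,U_2,U_3$.
Call a pair $\{i,l\}\subset\{1,2,3\}$ {\em used} if some combination of $U_i$ and $U_l$ with nonzero coefficients is one of the $U_j$.
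For a used pair, $\RE(\zeta U_i^*U_l)$ is a scalar for some $\zeta\ne0$, so $U_i^*U_l$ has at most two points in its spectrum.
If two pairs are used, then $A$ is generated by two projections, and again we are done.

In the remaining case, after relabeling and normalizing again, every $U_j$ is either in the span of $I$ and $u$ or a multiple of $v$.
Pass to the von Neumann algebra generated by $A$ in the GNS representation, and let $E$ be the trace--preserving conditional expectation onto $W^*(u)$.
Write the contraction $E(v)$ as $(v_1+v_2)/2$, with $v_1$ and $v_2$ unitaries in $W^*(u)$.
Replacing $v$ by $v_1$ and by $v_2$ gives two commuting tuples whose moment matrices have average $X$.
So $X\in\Cc_n$, and $X$ is a convex combination of moment matrices of $1\times1$ unitaries.
\end{proof}

We turn to the inclusion $\Fc_n\subseteq\Gc_n$.
Gao, Yu and Zhi~\cite[Theorem~1.1 and Proposition~2.5]{GYZ} proved that there are projections $P_1,\ldots,P_8$ in a finite von Neumann algebra, with faithful normal trace $\tau$, such that $\big(\tau(P_iP_j)\big)_{i,j}$ lies outside the closure of
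\[
\big\{\big(\tr_k(Q_iQ_j)\big)_{i,j}\mid k\ge1,\ Q_1,\ldots,Q_8\text{ projections in }M_k(\Cpx)\big\}.
\]
This closure is convex.
The passage from projections to unitaries in~\cite{MR}, which is attributed there to Regev, Slofstra and Vidick, then gives $\Fc_{17}\ne\Gc_{17}$.
One of the unitaries can be saved.

\begin{prop}
We have $\Fc_n\ne\Gc_n$ for all $n\ge16$.
\end{prop}
\begin{proof}
Since unitaries may be repeated, it suffices to take $n=16$.
Let $S_0=I$ and $S_j=2P_j-I$.
By the Hahn--Banach theorem, there are real numbers $\gamma_{ij}$ and $\beta$ such that
\begin{equation}\label{eq:sep}
\sum_{0\le i<j\le8}\gamma_{ij}\,\tr_k(R_iR_j)\le\beta<\sum_{0\le i<j\le8}\gamma_{ij}\,\tau(S_iS_j)
\end{equation}
for all $k$ and all self--adjoint unitaries $R_0=I,R_1,\ldots,R_8$ in $M_k(\Cpx)$.
Let $X\in\Gc_{16}$ be the moment matrix of
\[
S_0,\ldots,S_8,\quad (I+iS_1)/\sqrt2,\ \ldots,\ (I+iS_7)/\sqrt2.
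\]
Suppose $X$ is the limit of the moment matrices of a sequence of tuples of unitary matrices $(V_0,\ldots,V_8,V_1',\ldots,V_7')$.
We may take $V_0=I$.

For $1\le j\le7$, the quantity $\|\sqrt2V_j'-I-iV_j\|_2$ depends continuously on the moment matrix, so it tends to zero.
Hence
\[
\|V_j-V_j^*\|_2=\|(I+iV_j)^*(I+iV_j)-2I\|_2\longrightarrow0.
\]
With the convention $\sgn0=1$, the self--adjoint unitaries $R_j=\sgn(\RE V_j)$ thus satisfy $\|V_j-R_j\|_2\to0$.
Put $R_0=I$, $K=\sum_{i=0}^7\gamma_{i8}R_i$ and $R_8=\sgn K$.
Then
\[
\tr_k(KR_8)=\tr_k|K|\ge\RE\tr_k(KV_8).
\]
So the lower limit of the left--hand sum in~\eqref{eq:sep} is at least the right--hand sum, a contradiction.
\end{proof}

\begin{remark}
We now have $\Cc_n=\Fc_n$ for $n\le4$, and $\Cc_n\ne\Fc_n$ for $n\ge6$ by~\cite{DJ}.
The case $n=5$ remains open.
By Proposition~\ref{prop:rank3} and the first paragraph of its proof, an element of $\Gc_5\setminus\Cc_5$ must have rank at least $4$ and cannot come from $2\times2$ unitaries.
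The least $n$ with $\Fc_n\ne\Gc_n$ lies between $5$ and $16$.
\end{remark}

\end{document}
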